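# Choice in homotopy type theory: collapse and separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The HoTT Book introduces a two-parameter family $\mathsf{AC}_{n,m}$ of choice principles and a family of connected choice principles, and leaves open which of them imply which. We give the complete answer. The second parameter collapses: for $m<n$, the principle $\mathsf{AC}_{n,m}$ is equivalent to choice for $n$-types, and each connected choice principle is equivalent to choice for all types. Every unprovable principle in the list therefore implies excluded middle. The first parameter gives a strict hierarchy, even under Whitehead's principle. In particular, choice for sets does not imply countable choice for groupoids. In two dimensions, our countermodel can be described using the comprehension bicategories of Ahrens, North and van der Weide.

**Keywords:** homotopy type theory; axiom of choice; cohomology; comprehension bicategory; permutation model

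## 1. Introduction

In univalent foundations the axiom of choice is stated for families of sets. Many constructions need more. To replace a category by a strict one, or to prove additivity of cohomology, one chooses elements of higher types. The HoTT Book (Univalent Foundations Program 2013) formulates several higher choice principles and asks how they are related. In this work we determine all implications between them.

### 1.1 Two Parameters of Choice

For $-1\le n,m\le\infty$, Exercise 7.8 of the Book defines
$$\mathsf{AC}_{n,m}\;:\equiv\;\prod_{X:\mathsf{Set}}\ \prod_{Y:X\to n\text{-}\mathsf{Type}}\Big(\prod_{x:X}\|Y_x\|_m\Big)\to\Big\|\prod_{x:X}Y_x\Big\|_m .$$
Here every type counts as an $\infty$-type, and $\|A\|_\infty$ is $A$. We write $\mathsf{AC}_n$ for $\mathsf{AC}_{n,-1}$, so that $\mathsf{AC}_0$ is the usual axiom of choice.

For finite $m\ge-1$, Exercise 7.10 defines *$m$-connected choice* $\mathsf C_m$: a product of $m$-connected types indexed by a set is $m$-connected. The two exercises pose the following open questions.

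- **Q1:** Are there implications between the $\mathsf{AC}_{n,m}$, other than monotonicity in $n$?
- **Q2:** Is $\mathsf{AC}_{n,m}$ consistent with univalence for $m\ge0$?
- **Q3:** How are the $\mathsf C_m$ related to each other and to the $\mathsf{AC}_{n,m}$, beyond the fact that $\mathsf C_{-1}=\mathsf{AC}_\infty$ implies every $\mathsf C_m$?

To state the answer, assign a *level* to each principle.

| Principle | Level |
|---|---|
| $\mathsf{AC}_{n,m}$ with $n\le m$ | $-1$ |
| $\mathsf{AC}_{n,m}$ with $m<n$ | $n$ |
| $\mathsf C_m$ | $\infty$ |

We prove that **one principle implies another exactly when its level is at least as high** (Corollary 6.6). The principles of level $-1$ are provable, and all the principles are consistent with univalence.

### 1.2 Cells Acting on Types

Ahrens, North and van der Weide (2023) distinguish two ways in which a bicategory of contexts acts on types. Its 1-cells act by substitution, which is modelled by a *global cleaving*. Its 2-cells act by a transport operation $\mathsf{map}$, which is modelled by a *local opcleaving*, and every term commutes with this transport. Our arguments resemble the second action in two places.

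First, for $m\ge0$ a witness of $\mathsf{AC}_{n,m}$ is a term depending on the family $Y$, so it commutes with transport along 2-cells between families. This makes it much stronger than a statement that sections exist.

Second, classical permutation models refute choice by letting a group of 1-cells act through substitution. We let a group of 2-cells act instead, in a way that can be described by $\mathsf{map}$. Sets cannot detect such an action, but groupoids can. Higher cells give the rest of the hierarchy.

We have three goals.

- **G1:** Prove every implication that holds.
- **G2:** Give a model refuting every other implication.
- **G3:** Express the strength of $\mathsf{AC}_n$ in terms of cohomology.

### 1.3 Foundations

Section 4 takes place in the type theory of the Book, with univalent universes, truncations and pushouts. Each principle is assumed in all universes. We need universes to be closed under higher inductive types only up to equivalence.

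The models are built in ZFC with a proper class of inaccessible cardinals. The proofs have not been computer-checked.

### 1.4 Synopsis

Section 2 discusses related work, and Section 3 collects the results we cite. Section 4 achieves G1 and G3. Section 5 describes the two-dimensional permutation model, and Section 6 extends it to all dimensions, achieving G2. Section 7 treats variations.

## 2. Related Work

### 2.1 Choice and Cohomology

Diaconescu (1975) shows that choice implies excluded middle. Blass (1983) shows in ZF that choice is equivalent to the vanishing of the first cohomology, with arbitrary group coefficients, of all discrete spaces. Blass (1979) derives choice from projectivity of free abelian groups.

These results are the closest precedents for G3, and Proposition 4.6 adapts Blass's method. His arguments assume classical logic. We must first derive it, and we also treat higher degrees. Proposition 4.8 uses Giraud's (1971) theory of bands, in a form similar to the banded types of Buchholtz, Christensen, Flaten and Rijke (2025).

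### 2.2 Models of Univalent Type Theory

The Book records that $\mathsf{AC}_\infty$ holds in the simplicial model. Coquand, Mannaa and Ruch (2017) refute countable choice in a model of stacks. Swan (2022) obtains an independence result from an $\infty$-topos version of an ordinary permutation model. Anel and Barton (2024) relate homotopical forms of countable and dependent choice to Postnikov completeness. The nLab entry "n-types cover" relates $\mathsf{AC}_n$ to the existence of surjections from sets.

For G2 we need models in which *full* choice holds up to a prescribed dimension and then fails. Ours are modelled on Fraenkel's second permutation model (see Jech 1973). Their underlying toposes are those attached to profinite spaces by Lurie (2018, Appendix E). The idea of using higher groups in a permutation model may be folklore, and we claim no priority for it.

### 2.3 Two-Dimensional Type Theory

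Fibred bicategories are studied by Buckley (2014). Ahrens, North and van der Weide (2023) turn them into semantics for a type theory with directed 2-cells, and suggest studying independence in that directed theory. Our questions concern the undirected theory. Section 5 describes our two-dimensional model in terms of their transport along invertible cells.

**Summary.** We know of no earlier answer to Q1 or Q3. The answer to Q2 comes from the routine direction of our equivalences.

## 3. Preliminaries

When the goal is a proposition, we silently choose elements of merely inhabited types. We use the following facts. The first four are from Chapters 7, 8 and 10 of the Book.

- **P1:** The type $\|a=b\|_m$ is equivalent to the identity type $|a|=|b|$ of $\|A\|_{m+1}$. Hence $A$ is $(m+1)$-connected exactly when it is merely inhabited and its identity types are $m$-connected.
- **P2:** The map $A\to\|A\|_m$ has $m$-connected fibres. Any map with $m$-connected fibres induces an equivalence on $m$-truncations.
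- **P3:** A pointed connected type with $\pi_j=0$ for $1\le j\le m$ is $m$-connected.
- **P4:** The suspension of a proposition is a set, and ordinals form a set. The axiom $\mathsf{AC}_0$ implies excluded middle, and implies that every set merely carries the structure of an ordinal.
- **P5** (Licata and Finster 2014; Buchholtz, van Doorn and Rijke 2018): For $k\ge1$, the functor $\pi_k$ is an equivalence from pointed $(k-1)$-connected $k$-types to groups, abelian if $k\ge2$. Its inverse is $K(-,k)$. In particular, the pointed maps between two such types form a set.

For abelian $A$, it follows from P5 that $\Omega K(A,k+1)\simeq K(A,k)$, and that the type of $A$-torsors is a $K(A,1)$.

**Definition 3.1.** For $i\ge1$, let $\mathsf H_i$ be the statement that $H^i(X;A):\equiv\|X\to K(A,i)\|_0$ is trivial for every set $X$ and every abelian group $A$.

For semantics we use a theorem of Shulman (2019). Every Grothendieck $\infty$-topos is presented by a model of our type theory, whose universes are object classifiers for sufficiently large inaccessible cardinals. Families of $n$-types are interpreted by $n$-truncated maps, and propositional truncation by images.

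Call a set $\mathcal G$ of objects of an $\infty$-topos *covering* if it has the following property: a subobject of $W$ through which all maps from members of $\mathcal G$ to $W$ factor is the whole of $W$.

**Lemma 3.2.** *Let $\mathcal G$ be covering. Suppose that, for every $U\in\mathcal G$ and every $0$-truncated map $X\to U$, every $n$-truncated effective epimorphism $Y\to X$ has a section. Then $\mathsf{AC}_n$ holds.*

*Proof.* The hypotheses of $\mathsf{AC}_n$ form a context $W$. It carries a $0$-truncated map $X\to W$ and an $n$-truncated effective epimorphism $Y\to X$. We must show that the image of the dependent product $\prod_XY\to W$ is $W$. A map $U\to W$ lifts to this product exactly when the pullback of $Y\to X$ along it has a section. So all maps from members of $\mathcal G$ factor through the image. ∎

## 4. Collapse of the Second Parameter

If $n\le m$, then $\|Y_x\|_m\simeq Y_x$, so $\mathsf{AC}_{n,m}$ is provable. In this section $m\ge-1$ is finite and $X$ is a set.

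### 4.1 From Choice to Connectivity

**Proposition 4.1.** *Assume $\mathsf{AC}_n$.*

1. *Products of $m$-connected $n$-types over sets are $m$-connected.*
2. *$\mathsf H_i$ holds for $1\le i\le n+1$.*

*Proof.* For (1), use induction on $m$. The case $m=-1$ is $\mathsf{AC}_n$. A product of $(m+1)$-connected $n$-types is merely inhabited by $\mathsf{AC}_n$. By function extensionality, its identity types are products of $m$-connected $n$-types. Now apply P1.

For (2), let $f:X\to K(A,i)$. The types $\mathrm{pt}=f(x)$ are merely inhabited $(i-1)$-types. A section of this family is a nullhomotopy of $f$. ∎

**Proposition 4.2.** *Let $m<n$. If products of $m$-connected $n$-types over sets are $m$-connected, then $\mathsf{AC}_{n,m}$ holds.*

*Proof.* By P2, each fibre of $\prod_xY_x\to\prod_x\|Y_x\|_m$ is a product of $m$-connected $n$-types, hence is $m$-connected. The codomain is an $m$-type. So the induced map $\|\prod_xY_x\|_m\to\prod_x\|Y_x\|_m$ is an equivalence, and we take its inverse. ∎

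### 4.2 Transport along Homotopies

We now apply $\mathsf{AC}_{n,m}$ to a family that varies over a mapping space. Paths in that space are 2-cells between substitutions, and the chosen elements vary coherently along them.

**Proposition 4.3.** *Assume $\mathsf{AC}_{n,m}$ with $m<n$.*

1. *Every family of $m$-connected $n$-types over a set merely has a section.*
2. *$\mathsf H_i$ holds for $1\le i\le m+2$.*

*Proof.* For such a family, $\prod_x\|Y_x\|_m$ is contractible. We therefore obtain an element of $\|\prod_xY_x\|_m$, as a function of $Y$. This proves (1).

For (2), let $F:\equiv(X\to K(A,m+2))$, pointed by the constant map $c$. For $f:F$, put $Y^f_x:\equiv(\mathrm{pt}=f(x))$. This is an $m$-connected $(m+1)$-type, and $m+1\le n$. By function extensionality, $\prod_xY^f_x\simeq(c=f)$. So we obtain a term
$$t:\prod_{f:F}\|c=f\|_m .$$
By P1, $t$ gives a path $|c|=|f|$ in $\|F\|_{m+1}$ for every $f$. By induction on the truncation, $\|F\|_{m+1}$ is contractible. Hence, for $0\le j\le m+1$,
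$$H^{m+2-j}(X;A)\simeq\|\Omega^jF\|_0$$
is trivial. ∎

### 4.3 First Cohomology

**Lemma 4.4.** *$\mathsf H_1$ implies excluded middle.*

*Proof.* Let $P$ be a proposition, and consider the subgroup
$$A:\equiv\{a:\mathbb Z/2\mid (a=0)\vee P\}.$$
The suspension $\Sigma P$ is a set. Define $f:\Sigma P\to K(A,1)$ by sending both poles to the base point, and the meridian of $p:P$ to the loop $1$. This loop belongs to $A$ because of $p$.

By $\mathsf H_1$, the map $f$ is nullhomotopic. The components of a nullhomotopy at the two poles are loops, that is, elements $a_N,a_S$ of $A$. Naturality along the meridians says that $P$ implies $a_N-a_S=1$.

Equality in $\mathbb Z/2$ is decidable. If $a_N-a_S=0$, then $\neg P$. If $a_N-a_S=1$, then $1$ lies in $A$, so $P$ holds. ∎

**Lemma 4.5.** *Assume excluded middle and $\mathsf H_i$. For every family $(A_x)_{x:X}$ of abelian groups, $\prod_xK(A_x,i)$ is connected.*

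*Proof.* Put $A:\equiv\prod_xA_x$. Equality in $X$ is decidable, so extension by zero defines a section of each projection $A\to A_x$. By P5, $K(A_x,i)$ is a retract of $K(A,i)$, uniformly in $x$. Thus $\prod_xK(A_x,i)$ is a retract of the connected type $X\to K(A,i)$. ∎

**Proposition 4.6.** *$\mathsf H_1$ implies $\mathsf{AC}_0$.*

*Proof.* By Lemma 4.4 we may reason classically. Let $Y$ be a family of inhabited sets over $X$, and let $\mathcal W$ be the set of nonempty subsets of $\sum_xY_x$.

For $W\in\mathcal W$, let $T_W$ be the set of finitely supported functions $W\to\mathbb Z$ with sum $1$. It is a torsor for the group $A_W$ of such functions with sum $0$. By Lemma 4.5, the family of torsors $T_W$ is equal to the family of trivial torsors. So there is a section $u_W\in T_W$.

The maximum of $u_W$ is positive. Hence the set $M(W)\subseteq W$ on which it is attained is finite and nonempty. If $W$ is finite with at least two elements, then $u_W$ is not constant, because its sum is $1$. In that case $M(W)\ne W$.

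The decreasing sequence $M(W)\supseteq M^2(W)\supseteq\cdots$ therefore stabilizes at a singleton. This selects an element of every $W$, and in particular of every $Y_x$. ∎

### 4.4 Higher Cohomology

**Lemma 4.7.** *Let $k\ge1$ and $K=K(G,k)$. The type*
$$Z_K:\equiv\sum_{Y:\mathcal U}\|K\simeq Y\|_0,$$
*pointed at $(K,|\mathrm{id}|)$, is a $k$-connected $(k+1)$-type.*

*Proof.* By univalence, $Z_K$ is connected, and its loop space is the component $E$ of the identity in $K\to K$. The type $E$ is a connected $k$-type.

Consider evaluation at the base point, $(K\to K)\to K$. Its fibre is the type of pointed endomaps of $K$, which is a set by P5. By the long exact sequence, $\pi_j(E)\to\pi_j(K)$ is injective for $j\ge1$. So $\pi_j(E)=0$ for $1\le j<k$, and $E$ is $(k-1)$-connected by P3. The claim follows from P1. ∎

**Proposition 4.8.** *For $k\ge1$, the principles $\mathsf{AC}_{k-1}$ and $\mathsf H_{k+1}$ together imply $\mathsf{AC}_k$.*

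*Proof.* We have $\mathsf{AC}_0$, and thus excluded middle. Let $Y$ be a family of merely inhabited $k$-types over $X$. Use $\mathsf{AC}_{k-1}$ to choose a section $s$ of $\|Y_x\|_{k-1}$, and replace $Y_x$ by its fibre over $s(x)$. We may then assume that each $Y_x$ is $(k-1)$-connected.

Consider the type of ordinals $G$ equipped with a group structure, abelian if $k\ge2$, such that $\|K(G,k)\simeq Y_x\|_{-1}$. It is a set by P4. It is merely inhabited: for any $y:Y_x$, we have $Y_x\simeq K(\pi_k(Y_x,y),k)$, and this homotopy group merely admits a well-ordering.

Two applications of $\mathsf{AC}_0$ now give groups $G_x$ and elements
$$e_x:\|K_x\simeq Y_x\|_0,\qquad\text{where }K_x:\equiv K(G_x,k).$$
Thus $x\mapsto(Y_x,e_x)$ is an element of $\prod_xZ_{K_x}$.

By Lemma 4.7 and P5, $Z_{K_x}\simeq K(C_x,k+1)$ for the abelian group $C_x:\equiv\pi_{k+1}(Z_{K_x})$. By Lemma 4.5, the product of these types is connected. So our element is merely equal to the base point, which gives equivalences $K_x\simeq Y_x$ for all $x$ at once. The images of the base points form a section of $Y$. ∎

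We can now collect the results of this section.

**Theorem 4.9 (Cohomological characterization).** *For finite $n\ge0$, the principle $\mathsf{AC}_n$ is equivalent to the conjunction of $\mathsf H_1,\dots,\mathsf H_{n+1}$.*

*Proof.* One direction is Proposition 4.1(2). The other follows by induction from Propositions 4.6 and 4.8. ∎

**Theorem 4.10 (Collapse).** *For $-1\le m<n\le\infty$, the principle $\mathsf{AC}_{n,m}$ is equivalent to $\mathsf{AC}_n$. Every $\mathsf C_m$ is equivalent to $\mathsf{AC}_\infty$.*

*Proof.* Propositions 4.1 and 4.2 show that $\mathsf{AC}_n$ implies $\mathsf{AC}_{n,m}$.

Conversely, assume $\mathsf{AC}_{n,m}$. Proposition 4.3(2) and Theorem 4.9 give $\mathsf{AC}_{m+1}$, and hence $\mathsf{AC}_m$. Given a family $Y$ of merely inhabited $n$-types, choose a section $s$ of $\|Y_x\|_m$. The fibres of $Y_x$ over $s(x)$ are $m$-connected $n$-types. By Proposition 4.3(1) they merely have a section, and so does $Y$.

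Finally, $\mathsf{AC}_\infty$ implies $\mathsf C_m$ by Proposition 4.1, and $\mathsf C_m$ implies $\mathsf{AC}_{\infty,m}$ by Proposition 4.2. ∎

## 5. Permutation Models Built from 2-Cells

We describe the first countermodel in two dimensions, where its mechanism is explicit. Section 6 gives the full model of type theory and does not depend logically on this section.

**Example 5.1.** For an abelian group $A$, let $\mathsf B_A$ be the bicategory with one object, one 1-cell, and $A$ as its group of 2-cells. Let $\Gamma$ be a groupoid, and let $\theta$ be a homomorphism from $A$ to the natural automorphisms of $1_\Gamma$. These data define a displayed bicategory over $\mathsf B_A$.

- Its objects and 1-cells are the objects and morphisms of $\Gamma$.
- There is one 2-cell $f\Rightarrow g$ over $a$ if $g=\theta_a\circ f$, and none otherwise.

Identities give a global cleaving, and $f\mapsto\theta_a\circ f$ gives a local opcleaving. Substitution is trivial, while $\mathsf{map}$ along $a$ is $\theta_a$. The rule that terms commute with $\mathsf{map}$ is the naturality of $\theta_a$.

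**Example 5.2.** Take $A=\bigoplus_{i\ge1}\mathbb Z/2$, and write $\theta_i$ for the action of the $i$-th generator. Consider the pairs $(\Gamma,\theta)$ that are *finitely supported*: at each object, almost all $\theta_i$ are identities. Take the functors commuting with $\theta$ as 1-cells, and natural isomorphisms as 2-cells.

This bicategory is locally groupoidal. It has pullbacks, given by iso-comma groupoids with the componentwise action. It is therefore the base of a comprehension bicategory (Ahrens, North and van der Weide 2023, Section 5).

On a set, $\theta$ is necessarily trivial, so surjections between sets split. Now let $Y_i$ be the one-object groupoid $\mathbb Z/2$, with $\theta_i$ nontrivial and all other $\theta_j$ trivial. Each $Y_i\to1$ is essentially surjective. But a 1-cell $\Gamma\to Y_i$ forces $\theta_i$ to be nontrivial at every object of $\Gamma$. By finite support, only the empty context maps to all the $Y_i$. Thus countable choice for groupoids fails.

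## 6. Separation of the First Parameter

A groupoid with one action $\theta_i$ corresponds to a space over $K(\mathbb Z/2,2)$ with $1$-truncated fibres. We now allow arbitrary fibres, and cells of any dimension. We write $\mathcal S$ for the $\infty$-category of spaces.

We use three facts from Lurie (2009).

- **T1** (Theorem 6.3.3.1): A tower of $\infty$-toposes has a limit, computed on underlying $\infty$-categories along the direct image functors.
- **T2** (Remark 6.3.5.8): For a geometric morphism $q:\mathcal E\to\mathcal F$ and $V\in\mathcal F$, the slice $\mathcal E_{/q^*V}$ is the pullback of $\mathcal F_{/V}$ along $q$.
- **T3** (Section 6.5.2): The hypercomplete objects of $\mathcal E$ form an $\infty$-topos $\mathcal E^\wedge$, in which every $\infty$-connected map is an equivalence. They include the truncated objects, and are closed under limits and subobjects in $\mathcal E$.

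By T3, Whitehead's principle holds in $\mathcal E^\wedge$.

### 6.1 The Models

**Problem 6.1.** Given a sequence $d=(d_1,d_2,\dots)$ of positive integers, to construct an $\infty$-topos $\mathcal E_d$ and objects $Y_i$ such that:

1. $Y_i$ is $d_i$-truncated, and $Y_i\to1$ is an effective epimorphism;
2. for $j<i$, there is no map from $U_j:=Y_1\times\dots\times Y_j$ to $Y_i$.

**Construction 6.2 (for Problem 6.1).** Put $K_i=K(\mathbb Z/2,d_i+1)$ and $B_j=K_1\times\dots\times K_j$, with $B_0$ a point. The projections $B_{j+1}\to B_j$ give a tower of $\infty$-toposes. Define
$$\mathcal E_d=\lim_j\,\mathcal S_{/B_j},$$
with geometric morphisms $q_j:\mathcal E_d\to\mathcal S_{/B_j}$. Define
$$Y_i=q_i^*(B_{i-1}\times *\to B_i).$$
The fibre of the displayed map is $K(\mathbb Z/2,d_i)$, which is a nonempty $d_i$-type. Inverse image functors preserve truncatedness and effective epimorphisms, so (1) holds. Note also that $U_j\simeq q_j^*(*\to B_j)$.

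For (2), we restrict to the action of the $i$-th cell. Map $K_i$ to $B_l$ as the $i$-th factor when $l\ge i$, and constantly when $l<i$. These maps form a cone, and so define a geometric morphism
$$s_i:\mathcal S_{/K_i}\to\mathcal E_d .$$
For $j<i$, the object $s_i^*U_j$ is the pullback of $*\to B_j$ along the constant map, so it has a global section. The object $s_i^*Y_i$ is $*\to K_i$, which has no section because $K_i$ is not contractible. Hence there is no map $U_j\to Y_i$. The existence of $s_i$ also shows that $\mathcal E_d$ is nondegenerate. ∎

### 6.2 Finite Support

**Lemma 6.3.** *For every $j_0$, the set $\{U_j\mid j\ge j_0\}$ is covering. Consequently $\prod_iY_i$ is the initial object.*

*Proof.* Let $W'\subseteq W$ be a subobject through which all maps $U_j\to W$ with $j\ge j_0$ factor. The projections $U_{j+1}\to U_j$ are effective epimorphisms, so the same holds for all $j$.

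By adjunction, every map from $*\to B_j$ to $q_{j*}W$ factors through the subobject $q_{j*}W'$. Since $B_j$ is connected, this gives $q_{j*}W'=q_{j*}W$. By T1, the functors $q_{j*}$ jointly reflect equivalences. Hence $W'=W$.

No $U_j$ maps to $\prod_iY_i$, since it does not map to $Y_{j+1}$. So this product equals its initial subobject. ∎

### 6.3 Truncated Objects

**Lemma 6.4.** *Let $n\ge0$, and suppose that $d_i>n$ for all $i>j$. If $X\to U_j$ is $0$-truncated, then every $n$-truncated effective epimorphism $Y\to X$ has a section.*

*Proof.* By T2, and because limits commute with pullbacks,
$$(\mathcal E_d)_{/U_j}\simeq\lim_{l\ge j}\mathcal S_{/B_l\times_{B_j}*}\simeq\mathcal E_{(d_{j+1},d_{j+2},\dots)} .$$
So we may assume that $j=0$. Then $U_j=1$, and every $B_l$ is $(n+1)$-connected.

The $n$-truncated objects of $\mathcal S_{/B_l}$ are the functors $B_l\to\mathcal S_{\le n}$. The target is an $(n+1,1)$-category, and the $(n+1)$-truncation of $B_l$ is a point. So the constant functor identifies $\mathcal S_{\le n}$ with these objects. It follows that the inverse image functors of the tower are equivalences on $n$-truncated objects, and hence so are their right adjoints.

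By T1, an object of $\mathcal E_d$ is $n$-truncated exactly when all its components are. Therefore $q_{0*}$ is an equivalence on $n$-truncated objects, with inverse $q_0^*$.

Both $X$ and $Y$ are $n$-truncated. So $Y\to X$ is the image under $q_0^*$ of a map $Y'\to X'$ from an $n$-type to a set. This map is surjective, because $q_0^*$ preserves images and reflects isomorphisms of sets. It has a section by choice in the metatheory, and we apply $q_0^*$ to that section. ∎

**Theorem 6.5 (Separation).** *Homotopy type theory with Whitehead's principle has*

1. *for each finite $n\ge0$, a model of $\mathsf{AC}_n\wedge\neg\mathsf{AC}_{n+1}$;*
2. *a model of $\big(\prod_{n:\mathbb N}\mathsf{AC}_n\big)\wedge\neg\mathsf{AC}_\infty$.*

*In each case choice already fails for a family indexed by $\mathbb N$.*

*Proof.* Interpret type theory in $\mathcal E_d^\wedge$, with universes large enough to contain the family $(Y_i)$. By T3, this topos contains all $Y_i$ and $U_j$. Its limits, subobjects and effective epimorphisms agree with those of $\mathcal E_d$. Thus Lemmas 6.3 and 6.4 hold in it.

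By Lemma 3.2, $\mathsf{AC}_n$ holds whenever $d_i>n$ for almost all $i$.

The type $\mathbb N$ is a countable coproduct of copies of $1$. So the $Y_i$ form a family of merely inhabited types over $\mathbb N$. Its dependent product is $\prod_iY_i$, which is empty by Lemma 6.3.

For (1), take $d_i=n+1$ for all $i$. Then all $Y_i$ are $(n+1)$-types.

For (2), take $d_i=i$. Each $\mathsf{AC}_n$ holds, and hence so does their product over $\mathbb N$. ∎

**Corollary 6.6 (Classification).** *Among the principles $\mathsf{AC}_{n,m}$ and $\mathsf C_m$, one implies another exactly when its level is at least as high. All of them are consistent with univalence.*

*Proof.* By Theorem 4.10, a principle of level $\ell$ is equivalent to $\mathsf{AC}_\ell$, and these are monotone in $\ell$. Theorem 6.5 separates the levels $\ell\ge0$. Level $-1$ does not imply level $0$, since excluded middle is unprovable (see V1 below). All the principles follow from $\mathsf{AC}_\infty$, which holds in spaces by Lemma 3.2 with $\mathcal G=\{1\}$. ∎

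## 7. Variations on Choice

**V1: A truncated conclusion.** Suppose that we weaken the conclusion of $\mathsf{AC}_{\infty,0}$ to $\|\prod_xY_x\|_{-1}$. The term $t$ of Proposition 4.3 is then unavailable, and the collapse fails.

To see this, use the $\infty$-topos of arrows in $\mathcal S$. Its objects are opfibrations in spaces over the walking arrow, so they carry one non-invertible transport map. Excluded middle fails, because $\emptyset\to*$ has no complement.

The weakened principle reduces, by passing to fibres, to the existence of sections for families of connected types. The two representables are covering, and their slices are $\mathcal S$ and the whole topos. As in Lemma 3.2, it suffices to find sections in these slices. In $\mathcal S$ this is choice.

In the whole topos, we have a function $f:X_0\to X_1$ of sets and a map $Y_0\to Y_1$ over it, with $Y_0$ and $Y_1$ having connected fibres. Choose a point in each fibre of $Y_0$ and of $Y_1$. For each $x\in X_0$, choose a path from the transport of the point over $x$ to the point over $f(x)$. These choices form a section.

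Since $\mathrm{pt}=g(x)$ is connected for $g:X\to K(A,i)$ and $i\ge2$, this model satisfies $\mathsf H_i$ for all $i\ge2$. So $\mathsf H_1$ cannot be dropped from Theorem 4.9.

**V2: Strict categories.** Let $Y$ be a family of merely inhabited $1$-types over a set $X$. If a set $S$ surjects onto $\sum_xY_x$, then $\mathsf{AC}_0$ splits $S\to X$, which gives a section of $Y$.

In the model of Theorem 6.5(1) with $n=0$, therefore, no set surjects onto the $1$-type $\sum_iY_i$. Viewed as a univalent groupoid, this type receives no weak equivalence from a strict category, although the axiom of choice holds.

**V3: Additivity.** Put $K=K(\mathbb Z/2,n+2)$. In $\mathcal S_{/K}$, the constant object with fibre $K$ has two sections, the base point and the diagonal. Their path object is $*\to K$.

Applying this to each factor in the model of Theorem 6.5(1) gives a map $f:\mathbb N\to K$ with $(\mathrm{pt}=f(i))\simeq Y_i$. Since $\prod_iY_i$ is empty, $f$ is not nullhomotopic. Hence
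$$H^{n+2}(\mathbb N;\mathbb Z/2)\ne0$$
is consistent with $\mathsf{AC}_n$. In particular, the axiom of choice does not prove that ordinary cohomology sends countable sums to products.

## 8. Conclusion

The choice principles of the Book form a single strict chain,
$$\mathsf{AC}_\infty\Rightarrow\cdots\Rightarrow\mathsf{AC}_2\Rightarrow\mathsf{AC}_1\Rightarrow\mathsf{AC}_0\Rightarrow\mathsf{AC}_{-1},$$
whose finite stages are measured by the cohomology of sets. This answers Q1, Q2 and Q3.

We have not classified the principles with truncated conclusion from V1. They need not imply excluded middle, so models with non-invertible transport will be relevant to them.
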